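\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\E}{\mathbb E}
\newcommand{\LCS}{\textsc{Longest Common Subsequence}}
\newcommand{\LCIS}{\textsc{Longest Common Increasing Subsequence}}
\newcommand{\OV}{\textsc{Orthogonal Vectors}}
\newcommand{\FP}{\textsc{Formula Pair}}
\newcommand{\TC}{\textsc{Triangle Collection}}
\newcommand{\decprob}[3]{\begin{quote}#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{quote}}

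\title{Tight Kernelization Lower Bounds for Problems in P\\ via Amortized Complementary Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a fine-grained counterpart of the incompressibility theorems of Fortnow and Santhanam and of Dell and van Melkebeek.
For several problems in~P, it shows that instances cannot be shrunk polynomially faster than they can be solved, whichever language they are compressed into.
Assuming that unsatisfiability of polynomial-size formulas has no certificates much faster than exhaustive search (for some results, of polynomial-size CNFs), we obtain the following for every $\eps>0$:
\begin{itemize}
\item \textsc{Longest Common (Increasing) Subsequence} with solution size~$\ell$ cannot be compressed to $O(\ell^{1/(\gamma-1)-\eps})$ bits in $O(n^\gamma)$ time, for any $1<\gamma<2$.
\item \TC{} with components of order at most~$\ell$ cannot be compressed to $O(\ell^{(\gamma+1)/(\gamma-1)-\eps})$ bits in $O(n^\gamma)$ time, for any $1<\gamma<3$.
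\item \textsc{Edit Distance}, \textsc{Discrete Fr\'echet Distance}, and \textsc{Diameter} in sparse graphs cannot be compressed to $O(n^{1-\eps})$ bits in $O(n^{2-\eps})$ time.
\end{itemize}
All size exponents are tight, and the first two determine the whole trade-off between running time and kernel size.
Under the non-uniform versions of the assumptions, the bounds also hold for randomized compressions with two-sided error.
The earlier bounds of Heeger, Nichterlein, and Niedermeier have smaller exponents and apply only when the output can be solved quickly.
\end{abstract}

\section{Introduction}

\LCS{} on strings of length~$n$ can be solved in $O(n\ell+n\log n)$ time, where~$\ell$ is the length of a solution~\cite{Hir77}.
The program ``FPT in~P''~\cite{GMN17,AWW16} asks how far such parameterized bounds can be pushed, and one of its main tools is kernelization.
What can preprocessing achieve if it is given $n^\gamma$ time for some $1<\gamma<2$?
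There is a trivial answer.
If $\ell\le n^{\gamma-1}$, then there is enough time to solve the instance.
Otherwise, the instance is left as it is, and it has size about~$\ell^{1/(\gamma-1)}$.
Can any data reduction do better than this case distinction?

Heeger, Nichterlein, and Niedermeier~\cite{HNN23} brought cross-compositions to problems in~P in order to address such questions.
They obtained tight conditional lower bounds for additive running times $O(\ell^\beta+n^\gamma)$.
For kernels, they excluded the size exponents below $\gamma/(2(\gamma-1))$, which for $\gamma$ close to~$1$ is about half of the trivial exponent.
The loss comes from the method, which computes the kernel and then solves it with the quadratic algorithm.
For the same reason, the method says nothing about a compression into a hard problem such as \textsc{Sat}.

For NP-hard problems, the theorem of Fortnow and Santhanam~\cite{FS11} avoids solving the kernel.
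It uses only that the output is short, and it concludes that no-instances have unexpected certificates.
In this work, we prove such a theorem for problems in~P.
It closes the gap above and shows that the trivial case distinction is optimal.

\subsection{Related work}

Kernel lower bounds for NP-hard problems combine compositions~\cite{BDFH09,BJK14} with the theorem of Fortnow and Santhanam.
The complementary witness lemma of Dell and van Melkebeek~\cite{DM14} refines that theorem and yields tight polynomial bounds.
Drucker~\cite{Dru15} extended the theory to AND-compositions and to two-sided error.
These arguments run the compression on many instances in order to certify a single one.
This polynomial overhead is harmless for NP-hard problems, but inside~P it can exceed the cost of brute force.

Inside~P, Fluschnik, Mertzios, and Nichterlein~\cite{FMN18} proved lower bounds for kernels that do not increase the parameter.
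The running time bounds of Bringmann and K\"unnemann~\cite{BK18}, Duraj, K\"unnemann, and Polak~\cite{DKP19}, and Heeger et al.~\cite{HNN23} yield bounds for general kernels by solving the kernel.
We know of no earlier tight bounds for general kernels of these problems, and of no bounds for compressing them into arbitrary languages.

The three hypotheses used in~\cite{HNN23} were reported false in October 2026: the 3SUM and APSP hypotheses by Alman and Vassilevska Williams~\cite{AV26}, and SETH by two subexponential algorithms for $k$-SAT~\cite{Ope26,Cla26}.
These algorithms do not cover CNFs with polynomially many clauses of unbounded width~\cite{MIT26}, let alone general formulas.
We use the nondeterministic hypotheses for these two classes, modelled on the NSETH of Carmosino et al.~\cite{CGIMPS16}.

\paragraph{Parameter trade-offs.}
The upper bounds that we match all come from the following case distinction.

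\begin{observation}[folklore]\label{obs:upper}
Suppose that after linear-time preprocessing a problem can be solved in $\Ot(n\ell^a)$ time, where $a>0$, and its instances occupy $\Ot(n\ell^e)$ bits.\footnote{$\Ot$ suppresses polylogarithmic factors.}
Then for every $\gamma>1$ it has a kernel of size $\Ot(\ell^{e+a/(\gamma-1)})$ computable in linear time plus $\Ot(n^\gamma)$.
\end{observation}

\begin{proof}
Run the algorithm for the time it needs when $\ell\le n^{(\gamma-1)/a}$.
If it stops, then output an equivalent instance of constant size.
If not, then $n<\ell^{a/(\gamma-1)}$, and we output the instance itself.
\end{proof}

\subsection{Our Results \& Technique}

Our main result is Theorem~\ref{thm:main}, which turns a fast compression into fast certificates for no-instances.
Table~\ref{tab:overview} lists its main consequences.
It also gives a new barrier for fine-grained reductions: a reduction from \LCS{} to a problem whose exponent is larger than two has to ask polynomially many queries (Corollary~\ref{cor:reductions}).

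As in the classical theory, the price is a nondeterministic hypothesis, which is a stronger assumption than its deterministic counterpart.
For \LCS{}, however, a deterministic kernel with a better exponent would imply $\mathrm{NEXP}\not\subseteq\mathrm{NC}^1$ (see Section~\ref{sec:prelim}).

\begin{table}[t]
\centering\small
\caption{Kernel sizes $\ell^\beta$ in time $\Ot(n^\gamma)$. The last two columns give the excluded values of~$\beta$. The hypotheses differ between these columns, and the last one covers compressions into any language. For \TC{}, the trivial kernel and our bound also allow time linear in the number of edges.}
\label{tab:overview}
\medskip
\begin{tabular}{lllll}
\toprule
problem, parameter $\ell$ & range & trivial kernel & \cite{HNN23} & this work\\
\midrule
LCS, solution size & $1<\gamma<2$ & $\beta=\frac1{\gamma-1}$ & $\beta<\frac{\gamma}{2(\gamma-1)}$ & $\beta<\frac1{\gamma-1}$\\[4pt]
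LCIS, solution size & $1<\gamma<2$ & $\beta=\frac1{\gamma-1}$ & $\beta<\frac{\gamma}{2(\gamma-1)}$ & $\beta<\frac1{\gamma-1}$\\[4pt]
\TC{}, component order & $1<\gamma<3$ & $\beta=\frac{\gamma+1}{\gamma-1}$ & $\beta<\frac{2\gamma}{3(\gamma-1)}$ & $\beta<\frac{\gamma+1}{\gamma-1}$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Framework.}
Suppose that we want to certify that two long lists of vectors contain no orthogonal pair.
Draw $t$ pairs of sublists of length~$s$ and compose them into one instance of \LCS{}.
This instance has length about~$ts$, and it tests $ts^2$ pairs of vectors.
Assume that it can be compressed to far fewer than~$ts$ bits, in far less than~$ts^2$ time.

We made about $ts$ independent choices, so a huge family of choices leads to the same output.
This pigeonhole step is the idea of~\cite{FS11,DM14}.
We do not need to understand the common output.
It suffices to check \emph{one} member of the family by brute force, since all others have the same answer.
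The new point is amortization.
We take all vectors from the input itself, and we show that the family contains a nearly optimal cover of almost all pairs.
Hence each run of the compression settles about $ts^2$ pairs that we care about, and it costs much less than~$ts^2$.
The few uncovered pairs are checked directly.

Checking the cover pair by pair would be too slow, so we cover pairs of small blocks instead.
For randomized compressions, a prover could also exploit coin tosses on which the compression errs.
We prevent this with the hashing technique of Goldwasser and Sipser~\cite{GS86}.
A random filter discards all erroneous runs and still leaves enough runs with a common output.

\subsection{Preliminaries and Notation}\label{sec:prelim}

We use the word RAM with logarithmic word size, and we write $[n]=\{1,\dots,n\}$.

\paragraph{Problem definitions.}
\decprob{$r$-\OV{}}{$r$ lists of $N$ vectors from $\{0,1\}^d$.}{Can one pick a vector from each list so that their coordinatewise product is zero?}

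\decprob{\FP{}}{A De Morgan formula $F$ with at most $d$ leaves and two lists of $N$ strings from $\{0,1\}^d$.}{Is $F(a,b)=1$ for some $a$ from the first and some $b$ from the second list?}

We call these \emph{tuple problems} of arity~$r$ and~$2$, respectively.
The condition on a tuple is the \emph{predicate}.
Lists may contain repetitions.
Throughout, $d\le(\log N)^c$ for an arbitrary constant~$c$.
Hidden polylogarithmic factors may depend on~$c$, but exponents such as $\delta$ and~$\eps$ may not.

\decprob{\textsc{Longest Common (Increasing) Subsequence}}{Two sequences of at most $n$ integers and a number~$k$.}{Do they have a common (strictly increasing) subsequence of length~$k$?}

\decprob{\TC{}}{A vertex-colored graph with $n$ vertices.}{Do every three distinct colors appear together on some triangle?}

For the string problems, $\ell$ is the maximum length of a common (increasing) subsequence.
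For \TC{}, it is the maximum order of a connected component.

\paragraph{Hypotheses.}
An algorithm \emph{refutes} a class of inputs if it is nondeterministic and accepts exactly the no-instances in the class.

\begin{hypothesis}[Formula-NSETH]\label{hyp:formula}
For every $\eps>0$ there is a $c$ such that satisfiability of De Morgan formulas with $v$ variables and size at most $v^c$ cannot be refuted in $O(2^{(1-\eps)v})$ time.
\end{hypothesis}

\begin{hypothesis}[CNF-NSETH]\label{hyp:cnf}
The same holds for CNFs with $v$ variables and at most $v^c$ clauses.
\end{hypothesis}

The \emph{non-uniform} versions also exclude algorithms that receive an advice string depending only on~$v$, of length at most the running time.
CNF-NSETH implies Formula-NSETH, and we know of no refutation of either, uniform or not.
If Formula-NSETH fails, then $\mathrm{NEXP}\not\subseteq\mathrm{NC}^1$ by the argument of Williams~\cite{Wil14}, which uses its satisfiability algorithm only to certify unsatisfiability.
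The fast Merlin--Arthur protocols of Williams~\cite{Wil16} do not contradict the hypotheses, since there the coins are tossed after the proof is fixed.

\paragraph{Parameterized Complexity.}
A \emph{compression} of a problem is an algorithm~$A$ for which there is a set $Y\subseteq\{0,1\}^*$ such that $A(I)\in Y$ exactly if $I$ is a yes-instance.
The set~$Y$ is arbitrary and may be undecidable.
The \emph{size} is the number of output bits, and a kernel is the case where $Y$ is the problem itself.
For a \emph{randomized} compression, the equivalence holds with probability at least~$2/3$ on every instance.
Its time and size bounds hold for all coin tosses.

\section{Framework}\label{sec:framework}

The framework has three steps.
\begin{enumerate}
\item Choose a pattern of tuples to be tested, which we call a template.
\item Compose these tests into one instance of the target problem.
\item Compress that instance. If the compression takes less time than testing the tuples, and outputs fewer bits than the template has independent positions, then we get fast refutations.
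\end{enumerate}
We first make these notions precise.

\begin{definition}[template]
An \emph{$r$-template} $H$ consists of disjoint sets $V_1,\dots,V_r$ of \emph{slots} and a nonempty set $E\subseteq V_1\times\dots\times V_r$ of \emph{tests}.
We write $m$ for the number of slots, $w=|E|$, and $\deg(x)$ for the number of tests containing the slot~$x$.
The \emph{spread} of~$H$ is
\[
\sigma=\frac{w^2}{\sum_x\deg(x)^2}.
\]
A \emph{template family} is a sequence $(H_s)_{s\ge1}$ of $r$-templates such that $H_s$ can be listed in $s^{O(1)}$ time and has $\Theta(s^a)$ tests for a constant $a>0$.
\end{definition}

We always have $\sigma\le w$.
If all slots have the same degree, then $\sigma=m/r^2$.

\begin{definition}[labelling problem]
Let $\mathcal P$ be a tuple problem of arity~$r$ and $\mathcal H=(H_s)$ a family of $r$-templates.
An instance of $\mathcal P[\mathcal H]$ consists of~$s$, a predicate of~$\mathcal P$ with $d\le(\log s)^{O(1)}$, and a \emph{labelling} that assigns a string from $\{0,1\}^d$ to each slot of~$H_s$.
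The labelling is \emph{positive}, and the answer is yes, if the labels of some test satisfy the predicate.
Otherwise it is \emph{negative}.
\end{definition}

We say that $\mathcal P$ has \emph{fast refutations} if for some $\eps>0$ and every~$c$, its instances with $d\le(\log N)^c$ can be refuted in $O(N^{r-\eps})$ time.
It has \emph{fast AM refutations} if the same time bound is met by a protocol of the following kind.
Arthur tosses public coins, Merlin replies, and the reply is checked deterministically.
With probability at least~$4/5$ over the coins, an accepted reply exists exactly if the input is a no-instance.

\begin{theorem}\label{thm:main}
Let $\mathcal P$ be a tuple problem of arity $r\ge2$ and let $0<\delta<1$.
Let $\mathcal H$ be a family of $r$-templates with $m=O(w^{1-\delta})$ and $\sigma=\Omega(w^\delta)$.
\begin{enumerate}
\item[(a)] If $\mathcal P[\mathcal H]$ has a compression with running time $\Ot(w^{1-\delta})$ and size $\Ot(\sigma w^{-\delta})$, then $\mathcal P$ has fast refutations.
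\item[(b)] The same conclusion holds if $\mathcal P[\mathcal H]$ is decided in $\Ot(w^{1-\delta})$ time by a deterministic algorithm with an oracle in~$\mathrm P$ whose queries and answers have total length $\Ot(\sigma w^{-\delta})$.
\item[(c)] If $\mathcal P[\mathcal H]$ has a randomized compression with the bounds of~(a), then $\mathcal P$ has fast AM refutations.
\end{enumerate}
\end{theorem}

\subsection{Covering with a dense family}

Fix an $r$-template and an integer $M\ge2w$.
A \emph{placement} is a map $\Lambda$ from the slots to~$[M]$.
For a test $e=(x_1,\dots,x_r)$ we write $\Lambda(e)=(\Lambda(x_1),\dots,\Lambda(x_r))$.
The placement \emph{covers} the set $\cov(\Lambda)=\{\Lambda(e):e\in E\}\subseteq[M]^r$.
The \emph{density} of $U\subseteq[M]^r$ is $|U|/M^r$.

The next lemma says that placements cover efficiently even after conditioning on an event of exponentially small probability.

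\begin{lemma}\label{lem:cover}
Let $0<\rho<1$ and $S\ge0$ satisfy $8(S+2)\le\rho^2\sigma$.
Let $\mathcal D$ be a distribution that gives each placement at most $2^{S+1}$ times its probability under the uniform distribution.
Then every $U\subseteq[M]^r$ of density $u\ge\rho$ satisfies
\[
\E_{\Lambda\sim\mathcal D}\,|\cov(\Lambda)\cap U|\ \ge\ uw/4 .
\]
\end{lemma}

\begin{proof}
Put $Z(\Lambda)=|\cov(\Lambda)\cap U|$, and let $\Lambda$ be uniform at first.
For every test~$e$ we have $\Pr[\Lambda(e)\in U]=u$.
A test $e'\ne e$ contains a slot outside~$e$, whose value is independent of~$\Lambda(e)$.
Hence $\Pr[\Lambda(e)=\Lambda(e')\in U]\le u/M$.
If an element of~$U$ is hit by $i$ tests, then it contributes at least $i-\binom i2$ to~$Z$.
Therefore
\[
\E Z\ \ge\ uw-\binom w2\frac uM\ \ge\ \frac34uw .
\]

Changing the value of one slot~$x$ changes $Z$ by at most $\deg(x)$.
McDiarmid's inequality~\cite{McD89} states that in this situation $\Pr[Z\le\E Z-a]\le\exp(-2a^2/\sum_x\deg(x)^2)$ for all $a\ge0$.
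With $a=uw/4$ we get
\[
\Pr[Z\le uw/2]\ \le\ \exp(-u^2\sigma/8)\ \le\ e^{-(S+2)} .
\]
Under~$\mathcal D$, this event has probability at most $2^{S+1}e^{-(S+2)}\le1/2$.
The claim follows.
\end{proof}

Call a set of placements \emph{$\rho$-rich} if for every $U$ of density $u\ge\rho$ it contains a placement with $|\cov(\Lambda)\cap U|\ge uw/8$.

\begin{lemma}\label{lem:greedy}
Every $\rho$-rich set contains at most
\[
Q:=\left\lceil\frac{8M^r}{w}\ln\frac1\rho\right\rceil
\]
placements that together cover all of $[M]^r$ except for a set of density at most~$\rho$.
\end{lemma}

\begin{proof}
As long as the uncovered set has density at least~$\rho$, add the placement that richness provides for it.
Each step multiplies the size of the uncovered set by at most $1-w/(8M^r)$.
After $Q$ steps, its density would be at most $\exp(-Qw/(8M^r))\le\rho$.
\end{proof}

\subsection{Deterministic compressions}

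\paragraph{Setup.}
The following choices are used in all three parts of Theorem~\ref{thm:main}.
Take an instance of~$\mathcal P$ with lists of length~$N$.
We may assume that $N$ is large and, by repeating entries, that it is a power of two.

We use the template $H_s$ with $s=\lceil N^\kappa\rceil$.
The constant $\kappa>0$ is so small that $w\le N^{1/3}$ and that $H_s$ can be listed in $O(N)$ time.
In part~(b), we also require that oracle queries of total length~$w$ can be evaluated in $O(N)$ time.
Note that $\kappa$ does not depend on~$c$ and that $w=N^{\Theta(1)}$.

Let $b$ be the least power of two with $b^r\ge w^{\delta/4}$, and set
\[
\rho=w^{-\delta/4},\qquad M=N/b .
\]
Then $b^r=\Theta(w^{\delta/4})$ and $M\ge2w$.
Split each list into $M$ blocks of $b$ strings.
An element of $[M]^r$ now names one block from each list.
We call it \emph{clean} if none of the $b^r$ tuples drawn from these blocks satisfies the predicate.
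The input is a no-instance exactly if all elements of $[M]^r$ are clean.
A placement is \emph{clean} if everything it covers is clean.

For a placement~$\Lambda$ and an \emph{offset} $o\in[b]^r$, define a labelling~$\Lambda^o$ as follows.
A slot $x\in V_j$ receives the $o_j$-th string in block $\Lambda(x)$ of list~$j$.
Then
\begin{equation}\label{eq:clean}
\Lambda\text{ is clean}\iff\Lambda^o\text{ is negative for every offset }o .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The \emph{signature} $\sig(\Lambda)$ is the concatenation of the compressed versions of the $b^r$ labellings~$\Lambda^o$, each padded injectively to a fixed length.
Its length is
\[
S=\Ot(b^r\sigma w^{-\delta})=\Ot(\sigma w^{-3\delta/4}).
\]
Since $\rho^2\sigma=\sigma w^{-\delta/2}=\Omega(w^{\delta/2})$, for large~$N$ we have
\begin{equation}\label{eq:S}
8(S+2)\le\rho^2\sigma .
\end{equation}

The refutation algorithm guesses placements $\Lambda_1,\dots,\Lambda_q$ with $1\le q\le Q$.
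It accepts if the following four checks succeed.
\begin{enumerate}
\item All $q$ signatures are equal.
\item The placement $\Lambda_1$ is clean. This is checked by brute force.
\item The elements of $[M]^r$ covered by no $\Lambda_i$ have density at most~$\rho$. This is checked by marking an array with $M^r$ entries.
\item All these uncovered elements are clean. This is checked by brute force.
\end{enumerate}

Suppose that the algorithm accepts.
By Check~2 and~\eqref{eq:clean}, every $\Lambda_1^o$ is negative.
By Check~1, the labellings $\Lambda_i^o$ and $\Lambda_1^o$ are compressed to the same string, so $\Lambda_i^o$ is negative too.
Thus all $\Lambda_i$ are clean.
With Check~4, it follows that the input is a no-instance.

Conversely, on a no-instance Checks~2 and~4 always succeed.
Some signature is shared by at least a $2^{-S}$ fraction of all placements.
By~\eqref{eq:S}, Lemma~\ref{lem:cover} applies to the uniform distribution on these placements, so they form a $\rho$-rich set.
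Lemma~\ref{lem:greedy} provides a guess that passes Checks~1 and~3.

It remains to bound the running time.
We have $Q=\Ot(M^r/w)$ and $m=O(w^{1-\delta})$.
Guessing the placements and performing Check~1 therefore takes
\[
Q\cdot b^r\cdot\Ot(w^{1-\delta})=\Ot(N^rw^{-\delta})
\]
time.
Check~2 takes $\Ot(b^rw)=\Ot(N)$ time.
Check~3 takes $O(M^r+Qw)=\Ot(N^r/b^r)$ time, and Check~4 takes $\Ot(M^r+\rho N^r)$ time.
The total is $\Ot(N^rw^{-\delta/4})$.
This is $O(N^{r-\eps})$ for some $\eps>0$ that does not depend on~$c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let the signature of~$\Lambda$ consist of the $b^r$ transcripts of the oracle algorithm on the labellings~$\Lambda^o$, where a transcript lists the queries, their answers, and the final output.
Again \eqref{eq:S} holds, and in particular $S\le w$.

We replace Check~1 as follows.
Guess one signature and verify all oracle answers in it, which takes $O(N)$ time.
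Then run the oracle algorithm on every $\Lambda_i^o$, answering its queries from the transcript for~$o$.
Reject if a run deviates from that transcript.
This succeeds for some guess exactly if all $\Lambda_i$ have the same signature, and equal transcripts imply equal outputs.
The rest of the proof of~(a) is unchanged.
\end{proof}

\subsection{Randomized compressions}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We keep the setup.
Let $Y$ be the target set of the compression, and put
\[
\lambda=(3r+1)\log_2N,\qquad\eta=N^{-(6r+4)}.
\]

\emph{Runs.}
A \emph{run} $\omega$ consists of a placement~$\Lambda_\omega$ and of coins for $R$ independent executions of the compression on each labelling~$\Lambda_\omega^o$.
Here $R=O(\log N)$ is odd.
As $M$ is a power of two, we can identify the runs with all strings in $\{0,1\}^L$, where $L=\Ot(b^rw^{1-\delta})$.
The signature $\sig(\omega)\in\{0,1\}^S$ is the concatenation of all padded outputs.
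The factor~$R$ is logarithmic, so \eqref{eq:S} still holds and $S\le w\le N^{1/3}$.

Call a signature \emph{negative} if, for every offset, most of its $R$ outputs lie outside~$Y$.
Call a run~$\omega$ \emph{faulty} if exactly one of the statements ``$\sig(\omega)$ is negative'' and ``$\Lambda_\omega$ is clean'' is true.
By~\eqref{eq:clean}, the Chernoff bound, and a union bound over the offsets, we can choose $R$ so that at most $\eta2^L$ runs are faulty.
These notions appear only in the analysis.

\emph{The protocol.}
Arthur independently picks $g\colon\{0,1\}^S\to\{0,1\}^S$ and $h\colon\{0,1\}^L\to\{0,1\}^L$ as random affine maps over~$\mathbb F_2$ with Toeplitz matrices.
The values of such a map are uniform and pairwise independent~\cite{MNT93}.
It has a description of linear length and can be evaluated in quasi-linear time by polynomial multiplication.

For $j\in\{0,\dots,S\}$ let
\[
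j_1=\max\{j-\lambda,0\},\qquad j_2=\max\{L-j-\lambda,0\}.
\]
A run~$\omega$ is \emph{$j$-admissible} if $g(\sig(\omega))$ starts with $j_1$ zeros and $h(\omega)$ starts with $j_2$ zeros.
Merlin sends a number~$j$ and runs $\omega_1,\dots,\omega_q$ with $1\le q\le Q$.
The verifier checks that all runs are $j$-admissible and have the same signature.
It then performs Checks~2--4 on their placements.
Each run is processed in $\Ot(b^rw^{1-\delta})$ time in the first step, so the total time is again $\Ot(N^rw^{-\delta/4})$.

\emph{Soundness.}
A fixed run is $j$-admissible with probability $2^{-j_1-j_2}\le2^{2\lambda-L}$.
Hence the probability that some faulty run is $j$-admissible for some~$j$ is at most
\[
(S+1)\,\eta\,2^{2\lambda}=(S+1)N^{-2}\le1/10 .
\]
Suppose that no such run exists and that the verifier accepts.
The placement of~$\omega_1$ is clean, so the common signature is negative.
Thus the placements of all~$\omega_i$ are clean, and by Check~4 the input is a no-instance.

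\emph{Completeness.}
Consider a no-instance, so that Checks~2 and~4 succeed.
Let $p(y)$ be the fraction of runs with signature~$y$.
The signatures with $p(y)\le2^{-S-1}$ have total mass at most~$1/2$.
Hence, for some $j\in\{0,\dots,S\}$, the set
\[
C=\{y:\ 2^{-j-1}<p(y)\le2^{-j}\}
\]
has mass at least $1/(2S+2)$, and so $|C|\ge2^j/(2S+2)$.
Merlin uses this~$j$.

We claim that, with probability at least $9/10$, there is a $y\in C$ such that $g(y)$ starts with $j_1$ zeros.
This is clear if $j_1=0$.
Otherwise, the expected number of such~$y$ is at least $2^\lambda/(2S+2)\ge10$.
By pairwise independence the variance is at most the expectation, and Chebyshev's inequality gives the claim.
Fix $g$ and such a~$y$.

Let $\Phi$ be the set of runs with signature~$y$, so $|\Phi|>2^{L-j-1}\ge2^{L-S-1}$.
For $\tau\in[M]^r$, let $p_\tau$ be the fraction of runs in~$\Phi$ whose placement covers~$\tau$.
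The placement of a uniform run from~$\Phi$ satisfies the assumption of Lemma~\ref{lem:cover}.
Therefore every $U$ of density at least~$\rho$ satisfies
\begin{equation}\label{eq:ptau}
\sum_{\tau\in U}p_\tau\ \ge\ \frac{w|U|}{4M^r}.
\end{equation}

Let $\Phi'\subseteq\Phi$ be the set of $j$-admissible runs, and let $n_\tau$ of them cover~$\tau$.
Over the choice of~$h$, the size of~$\Phi'$ has expectation $\mu=2^{-j_2}|\Phi|$, and $n_\tau$ has expectation $p_\tau\mu$.
Put $\theta=w/(16M^r)$.
We claim that, with probability at least $9/10$,
\begin{equation}\label{eq:sample}
|\Phi'|\le\tfrac32\mu\qquad\text{and}\qquad n_\tau\ge(p_\tau-\theta)\mu\quad\text{for all }\tau .
\end{equation}
If $j_2=0$, then $\Phi'=\Phi$ and this always holds.
Otherwise $\mu>2^{\lambda-1}$, and all these random variables have variance at most~$\mu$.
By Chebyshev's inequality, \eqref{eq:sample} fails with probability at most
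\[
\frac4\mu+\frac{M^r}{\theta^2\mu}\ \le\ \frac{8+512N^{3r}}{N^{3r+1}}\ \le\ \frac1{10}.
\]

Assume~\eqref{eq:sample}, and let $U$ have density at least~$\rho$.
By~\eqref{eq:ptau},
\[
\sum_{\omega\in\Phi'}|\cov(\Lambda_\omega)\cap U|=\sum_{\tau\in U}n_\tau\ \ge\ \frac{3w|U|}{16M^r}\,\mu\ >\ 0 .
\]
As $|\Phi'|\le\frac32\mu$, some run in~$\Phi'$ covers at least $w|U|/(8M^r)$ elements of~$U$.
So the placements of the runs in~$\Phi'$ form a $\rho$-rich set, and Lemma~\ref{lem:greedy} gives Merlin an accepted reply.
Altogether, he succeeds with probability at least~$4/5$.
\end{proof}

\section{Hard tuple problems and their templates}

Fast refutations contradict our hypotheses by the split-and-list reduction of Williams~\cite{Wil05}.

\begin{lemma}\label{lem:split}
Fast refutations for \FP{} contradict Formula-NSETH.
Fast refutations for $r$-\OV{}, for any $r\ge2$, contradict CNF-NSETH.
Fast AM refutations contradict the respective non-uniform hypothesis.
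\end{lemma}

\begin{proof}
After adding dummy variables, split the $v$ variables into $r$ equal groups and list the $N=2^{v/r}$ assignments of each group.
For a formula and $r=2$, this is an instance of \FP{}.
For a CNF, replace each partial assignment by the vector that has a one for every clause it does not satisfy.
A tuple of these vectors has product zero exactly if the combined assignment satisfies all clauses.
In both cases $d$ is polylogarithmic in~$N$, and $N^{r-\eps}=2^{(1-\eps/r)v}$.

Given an AM protocol, run polynomially many (in~$v$) independent copies and accept if most of them receive an accepted reply.
There are only $2^{v^{O(1)}}$ formulas of size~$v^c$.
By the Chernoff bound and a union bound, one choice of coins is correct for all of them.
We use it as advice.
\end{proof}

From now on, a statement that a compression does not exist \emph{under} one of the hypotheses has two meanings, both of which we prove.
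The hypothesis excludes deterministic compressions, and its non-uniform version excludes randomized ones.

\paragraph{Bicliques.}
The template $B(t,s)$ consists of $t$ disjoint copies of the complete bipartite graph with $s$ slots on each side, and its tests are the edges.
A labelling is a sequence of $t$ instances of a tuple problem of arity two.
It is positive if one of them is a yes-instance.
We have
\[
m=2ts,\qquad w=ts^2,\qquad\sigma=ts/2 .
\]

\paragraph{Triangles.}
The template $T(t,s)$ consists of $t$ disjoint copies of the following $3$-template.
The slots are the triples $(j,a,a')\in[3]\times[s]^2$, and $V_j$ consists of those with first entry~$j$.
For each $(a_1,a_2,a_3)\in[s]^3$ there is a test with the slots $(1,a_1,a_2)$, $(2,a_2,a_3)$, and $(3,a_3,a_1)$.
Every slot has degree~$s$, so
\[
m=3ts^2,\qquad w=ts^3,\qquad\sigma=ts^2/3 .
\]
Here the labels sit on the edges of a tripartite graph.
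Labels on its vertices would give a spread of only~$O(ts)$, which is too small for a tight bound.

\paragraph{Applying the framework.}
Let $\mathcal P$ be $2$-\OV{} or \FP{}, and let $\mathcal Q$ have parameters $n$ and~$\ell$.
Following~\cite{HNN23}, a \emph{$(1,1)$-OR-cross-composition} from $\mathcal P$ into $\mathcal Q$ takes $t\le s^{O(1)}$ instances of~$\mathcal P$ with lists of length~$s$ and runs in $\Ot(ts)$ time.
It outputs an instance of~$\mathcal Q$ with $n=\Ot(ts)$ and $\ell=\Ot(s)$ that is a yes-instance exactly if one of the inputs is.

\begin{proposition}\label{prop:apply}
Suppose that \FP{} has a $(1,1)$-OR-cross-composition into~$\mathcal Q$.
Then under Formula-NSETH, $\mathcal Q$ has no compression with running time $\Ot(n^\gamma)$ and size $\Ot(\ell^\beta)$ for any $1<\gamma<2$ and $0\le\beta<1/(\gamma-1)$.
The same holds for $2$-\OV{} and CNF-NSETH.
\end{proposition}

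\begin{proof}
Since $1/(\gamma-1)>1$, there is an $\alpha>0$ with $\beta<1+\alpha<1/(\gamma-1)$.
Take the templates $B(\lceil s^\alpha\rceil,s)$.
They have $w=\Theta(s^{2+\alpha})$, and both $m$ and $\sigma$ are $\Theta(s^{1+\alpha})$.
Composing a labelling and compressing the result takes $\Ot(s^{(1+\alpha)\gamma})$ time and produces $\Ot(s^\beta)$ bits.
By the choice of~$\alpha$, we have $(1+\alpha)\gamma<2+\alpha$ and $\beta<1+\alpha$.
So the assumptions of Theorem~\ref{thm:main} hold for a sufficiently small $\delta>0$, and Lemma~\ref{lem:split} applies.
\end{proof}

\section{Applications}

We use the following known reductions.

\begin{proposition}\label{prop:known}
An instance with two lists of length~$s$ can be turned in $\Ot(s)$ time into an equivalent instance of size~$\Ot(s)$ in each of these cases:
\begin{enumerate}
\item from \FP{} to \LCS{} and to \textsc{Discrete Fr\'echet Distance} (Abboud and Bringmann~\cite{AB18}, building on~\cite{AHVW16});
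\item from $2$-\OV{} to \LCIS{}~\cite{DKP19}, to \textsc{Edit Distance}~\cite{BI18}, and to distinguishing graphs of diameter at most two from graphs of diameter three (\cite{RV13}, see also~\cite{VW18}).
\end{enumerate}
\end{proposition}

\subsection{String problems}

The construction in the next proof is due to Heeger et al.~\cite{HNN23}.
We include it because we start from \FP{} and allow polylogarithmic dimension.

\begin{lemma}\label{lem:strings}
There are $(1,1)$-OR-cross-compositions from \FP{} into \LCS{} and from $2$-\OV{} into \LCIS{}.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:known}, the $i$-th input becomes a pair of sequences $x_i,y_i$ of length $\Ot(s)$ with a threshold $k_i=\Ot(s)$.
Let $k=\max_ik_i$.
Append to both $x_i$ and $y_i$ the same increasing sequence of $k-k_i$ numbers, all larger than those already present.
This raises the optimum by exactly $k-k_i$.
Next, rename the numbers in an order-preserving way so that different pairs use disjoint ranges.
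Output $x=x_1x_2\cdots x_t$, $y=y_ty_{t-1}\cdots y_1$, and~$k$.

For $i<j$, all symbols of pair~$i$ precede those of pair~$j$ in~$x$ and follow them in~$y$.
So every common subsequence stays inside one pair.
The optimum for $x$ and $y$ is therefore the largest of the $t$ optima.
This proves correctness and shows that $\ell=\Ot(s)$.
\end{proof}

Proposition~\ref{prop:apply} and Lemma~\ref{lem:strings} give the following.

\begin{corollary}\label{cor:strings}
Let $1<\gamma<2$ and $0\le\beta<1/(\gamma-1)$.
Under Formula-NSETH, \LCS{} has no compression with running time $\Ot(n^\gamma)$ and size $\Ot(\ell^\beta)$.
Under CNF-NSETH, the same holds for \LCIS{}.
\end{corollary}

Both problems can be solved in $\Ot(n\ell)$ time~\cite{Hir77,KBKK11}.
After replacing the symbols by their ranks, an instance occupies $\Ot(n)$ bits.
So the bounds are tight by Observation~\ref{obs:upper} with $a=1$ and $e=0$.

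\subsection{Triangle Collection}

We adapt the idea of Abboud, Vassilevska Williams, and Yu~\cite{AVY18} of using one layer of the graph per coordinate.

\begin{lemma}\label{lem:tc}
Given a labelling of $T(z^3,s)$ by vectors from $\{0,1\}^d$, one can construct in $\Ot(z^3s^2d)$ time a colored graph with $O(z^3sd)$ vertices and components of order at most~$3s$.
It is a yes-instance of \TC{} exactly if the labelling is negative for $3$-\OV{}.
\end{lemma}

\begin{proof}
The colors are the triples $(j,i,a)\in[3]\times[z]\times[s]$.
We call $j$ the \emph{side} and $(j,i)$ the \emph{group} of such a color.
Index the copies in $T(z^3,s)$ by $(i_1,i_2,i_3)\in[z]^3$.

For each copy and each coordinate $q\in[d]$, create $3s$ new vertices $u_{j,a}$, where $u_{j,a}$ has color $(j,i_j,a)$.
Join $u_{j,a}$ and $u_{j+1,a'}$, with $j+1$ taken cyclically, if the label of the slot $(j,a,a')$ in this copy has a one in coordinate~$q$.
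In addition, consider every set of at most three groups that meets at most two sides.
For each such set, create a clique with one new vertex for every color in these groups.
There are $O(z^3)$ cliques, so the stated bounds hold.

Three distinct colors that miss a side appear together in one of the cliques.
Three colors $(1,i_1,a_1)$, $(2,i_2,a_2)$, $(3,i_3,a_3)$ can appear on a triangle only in a graph built for the copy $(i_1,i_2,i_3)$.
They do so exactly if the three labels of the test $(a_1,a_2,a_3)$ in this copy have a one in a common coordinate.
Hence all triples of colors appear exactly if no test has product zero.
\end{proof}

\begin{corollary}\label{cor:tc}
Let $1<\gamma<3$ and $0\le\beta<(\gamma+1)/(\gamma-1)$.
Under CNF-NSETH, \TC{} has no compression with running time $\Ot(n^\gamma+|E(G)|)$ and size $\Ot(\ell^\beta)$.
\end{corollary}

\begin{proof}
Choose $\alpha>0$ with $\beta-2<\alpha<(3-\gamma)/(\gamma-1)$.
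This is possible because the upper bound is positive and equals $(\gamma+1)/(\gamma-1)-2$.
Take the templates $T(z^3,s)$ with $z=\lceil s^{\alpha/3}\rceil$.
They have $w=\Theta(s^{3+\alpha})$, and both $m$ and $\sigma$ are $\Theta(s^{2+\alpha})$.

Applying Lemma~\ref{lem:tc} and then the assumed compression takes $\Ot(s^{(1+\alpha)\gamma}+s^{2+\alpha})$ time and produces $\Ot(s^\beta)$ bits.
After complementing the target set, this is a compression of the labelling problem.
We have $(1+\alpha)\gamma<3+\alpha$ and $\beta<2+\alpha$.
So Theorem~\ref{thm:main} and Lemma~\ref{lem:split} apply with $r=3$.
\end{proof}

All triangles can be listed, and their color triples counted, in $\Ot(n\ell^2)$ time.
The graph occupies $\Ot(n\ell)$ bits.
Observation~\ref{obs:upper} with $a=2$ and $e=1$ shows that Corollary~\ref{cor:tc} is tight.

\subsection{Problems without a parameter}

With a single biclique, no composition is needed, and any quasi-linear reduction suffices.

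\begin{corollary}\label{cor:plain}
Let $\eps>0$.
The following problems have no compression with running time $O(n^{2-\eps})$ and size $O(n^{1-\eps})$, where $n$ is the input size:
\begin{enumerate}
\item under Formula-NSETH, \LCS{} and \textsc{Discrete Fr\'echet Distance};
\item under CNF-NSETH, $2$-\OV{}, \textsc{Edit Distance}, and \textsc{Diameter}, even under the promise that the diameter is at most three.
\end{enumerate}
\end{corollary}

\begin{proof}
The templates $B(1,s)$ have $w=s^2$, $m=2s$, and $\sigma=s/2$.
We may assume $\eps<1$.
Proposition~\ref{prop:known} and the assumed compression take $\Ot(s^{2-\eps})$ time and produce $\Ot(s^{1-\eps})$ bits.
Apply Theorem~\ref{thm:main} with $\delta=\eps/2$, followed by Lemma~\ref{lem:split}.
\end{proof}

For example, under CNF-NSETH an edit distance instance cannot be encoded in $O(n^{1.99})$ time as a \textsc{Sat} instance with $O(n^{0.99})$ bits.

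\subsection{Fine-grained reductions}

Recall the notion of a deterministic fine-grained reduction from a problem with time bound~$n^2$ to a problem~$\mathcal Q$ with time bound~$n^a$.
For every small $\eps>0$, it provides a $\delta>0$ and an algorithm with oracle~$\mathcal Q$ that runs in $O(n^{2-\delta})$ time and whose query lengths $q_i$ satisfy $\sum_iq_i^{a-\eps}=O(n^{2-\delta})$.
The barrier of Carmosino et al.~\cite{CGIMPS16} applies when $\mathcal Q$ has fast certificates for both answers.
The next barrier needs no such property, but it only bounds the number of queries.

\begin{corollary}\label{cor:reductions}
Let $\mathcal Q\in\mathrm P$, $a>2$, and $0\le\theta<(a-2)/(a-1)$.
Assuming Formula-NSETH, there is no deterministic fine-grained reduction from \LCS{} with time bound~$n^2$ to $\mathcal Q$ with time bound~$n^a$ that asks $O(n^\theta)$ queries.
\end{corollary}

\begin{proof}
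Choose $\eps$ so small that $a'=a-\eps$ satisfies $a'>2$ and $\theta<(a'-2)/(a'-1)$.
By H\"older's inequality,
\[
\sum_iq_i=O\bigl(n^{\theta(1-1/a')}\cdot n^{2/a'}\bigr),
\]
and this exponent is less than one.
The answers add $O(n^\theta)$ bits.
Together with Proposition~\ref{prop:known}, this gives an oracle algorithm as in Theorem~\ref{thm:main}(b) for \FP{} and the templates $B(1,s)$.
Lemma~\ref{lem:split} completes the proof.
\end{proof}

\section{Conclusion}

We showed that the counting argument behind classical kernel lower bounds can be amortized so that it works inside~P, where it gives tight trade-offs between time and size.
Our method does not restore the bounds of~\cite{HNN23} for \textsc{Negative Triangle}, because it needs a source problem for which exhaustive search is optimal.

Heeger et al.\ also asked about AND-compositions.
Complements of tuple problems AND-compose, and Lemma~\ref{lem:tc} is an example.
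The conjunction of $t=s^{\Omega(1)}$ instances of \OV{} itself is different.
Both of its answers have certificates that can be checked in $\Ot(ts+s^2)$ time: give all orthogonal pairs, or name an instance that has none.
By the argument of~\cite{CGIMPS16}, a deterministic fine-grained reduction from \OV{} to this problem with time bound~$ts^2$ would therefore contradict CNF-NSETH.

Two questions remain.
Can Corollary~\ref{cor:strings} be proved for kernels from a deterministic hypothesis?
And does Corollary~\ref{cor:reductions} hold without a bound on the number of queries?

\end{document}
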